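\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\E}{\mathbf E}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\poly}{\operatorname{poly}(n)}
\newcommand{\negl}{\operatorname{negl}}
\newcommand{\sm}{\mathsf m}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{The sharp connectivity threshold for colorings\\ of random graphs and hypergraphs}
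\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G_q$ be the graph on the proper $q$-colorings of a random $k$-uniform hypergraph with $n$ vertices and average degree $d$, two colorings being adjacent when they differ at one vertex. For every $k\ge2$ and all large $q$ we locate the connectivity threshold of $\G_q$ to within an additive $q^{-1/4}$ in $d$. It is an explicit number
$$d_q=q^{k-1}\brac{\log q-\log\log q+\log\tfrac{k}{k-1}+o(1)}.$$
Below it, $\G_q$ is w.h.p.\ connected and has diameter $O(n)$. Just above it, w.h.p.\ there are colorings in which almost every vertex is frozen. For all $d$ outside a set of density zero, this gives the exact number of colors at which $\G_q$ becomes connected. Anastos and Frieze had found the first order term.
\end{abstract}

\section{Introduction}
Fix $k\ge2$ and let $H=H_{n,m;k}$ be a uniformly random $k$-uniform hypergraph on $V=[n]$ with $m=\lfloor dn/k\rfloor$ edges. A map $\s:V\to[q]$ is a {\em proper coloring} if no edge is monochromatic. The graph $\G_q=\G_q(H)$ has the proper colorings as its vertices. Two of them are joined by an edge, or {\em move}, if they differ at exactly one vertex. Throughout, $d$ and $q$ are constants and $n\to\infty$.

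An edge {\em blocks} the color $j\ne\s(u)$ at $u$ if it contains $u$ and all its other vertices have color $j$. A set $S\ne\emptyset$ is {\em frozen} if for all $u\in S$ and $j\ne\s(u)$, some edge inside $S$ blocks $j$ at $u$. No sequence of moves changes a color in a frozen set. Since permuting the colors gives another proper coloring, one frozen set suffices to disconnect $\G_q$.

{\bf Notation:} We write $L=\log q$ and $f(y)=-(q-1)\log(1-e^{-y})$. We put $\iota=1$ if $k=2$ and $\iota=0$ if $k\ge3$.

Let $y_0$ be the smaller of the two roots of the concave function $L-y/k-f(y)$, and let $\la_0=qe^{-y_0}$. As $q\to\infty$ we have $y_0=L-\log L+\log\frac k{k-1}+o(1)$ and $\la_0\sim\frac{k-1}kL$. Define
\begin{equation}\label{dq}
d_q=q^{k-1}y_0+\frac{y_0(k\la_0-1)}2-\iota\,\frac{y_0\la_0^2}{2\la_0-1}.
\end{equation}

\begin{theorem}\label{main}
Fix $k\ge2$ and let $q$ be sufficiently large.
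\begin{enumerate}[(i)]
\item If $d\le d_q-q^{-1/4}$ then w.h.p.\ $\G_q$ is connected and has diameter $O(n)$.
\item If $d_q+q^{-1/4}\le d\le1.1\,q^{k-1}\log q$ then w.h.p.\ some proper coloring has a frozen set of at least $(1-1/q)n$ vertices. In particular, w.h.p.\ $\G_q$ is disconnected.
\end{enumerate}
\end{theorem}

Consecutive thresholds satisfy $d_{q+1}-d_q\sim(k-1)q^{k-2}L$, so the windows $|d-d_q|<q^{-1/4}$ form a set of density zero. For large $d$ outside these windows let $q^*=\min\set{q:d_q>d}$. Then w.h.p.\ $\G_{q^*-1}$ is disconnected, and for each $q\ge q^*$ w.h.p.\ $\G_q$ is connected. Inside a window only one value of $q$ near $q^*$ is left undecided. Inverting \eqref{dq} gives
$$q^*=\brac{\frac{(k-1)d}{\log d-k\log\log d+\log((k-1)k^{k-1})+o(1)}}^{1/(k-1)}.$$

For graphs, Dyer, Flaxman, Frieze and Vigoda \cite{DFFV} proved connectivity when $q\ge d+2$. Anastos, Frieze and Pegden \cite{AFP} found a giant component when $q\ge cd/\log d$ and $c>3/2$. The closest earlier result is that of Anastos and Frieze \cite{AF}. In terms of $d$, they proved connectivity for
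$$d\le q^{k-1}\brac{L-\brac{5-\tfrac1{k-1}}\log L-O(1)},$$
and linear diameter with polylogarithmically many more colors. In the other direction, Molloy \cite{M} for graphs and Ayre and Greenhill \cite{AG} for hypergraphs showed that a {\em typical} coloring has frozen vertices from $d=q^{k-1}(L+\log L+O(1))$ up to nearly the colorability threshold. This is why we do not pursue (ii) beyond $1.1\,q^{k-1}L$. These results left a window of width $\Theta(q^{k-1}\log\log q)$, and the threshold is at neither end of it.

Connectivity is thus destroyed by rare frozen colorings, well before typical colorings freeze. Atypical frozen solutions were studied for hypergraph 2-coloring, with the cavity method, by Braunstein, Dall'Asta, Semerjian and Zdeborov\'a \cite{BDSZ}. Whether {\em almost all} solutions are connected is a different question; see Wang, Yin, Yu and Zhang \cite{WYYZ} for recent work on random $k$-SAT.

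Section \ref{det} contains the deterministic re-coloring arguments. Section \ref{rand} proves (i) and Section \ref{frozen} proves (ii).

We borrow several ideas. Greedy extension of color classes, and installing a target coloring one class at a time, come from \cite{AFP,AF}. The look-ahead in Lemma \ref{greedy} is that of Bousquet and Perarnau \cite{BP}. The sets $W_t$ below are a restricted form of the stripping process in \cite{M}. Section \ref{frozen} uses a weighted second moment in the spirit of Achlioptas and Peres \cite{AP}, overlap matrices as in Achlioptas and Naor \cite{AN}, and the small subgraph conditioning method of Robinson and Wormald in Janson's form \cite{J}.

\section{Outline argument}
Put
$$y=d/q^{k-1},\qquad \la=qe^{-y}.$$
Heuristically, there are $e^{n(L-y/k)}$ proper colorings, and in each of them a given color is unblocked at a given vertex with probability $e^{-y}$. So we expect about $e^{n(L-y/k-f(y))}$ colorings in which no vertex can move. This explains $y_0$. The other two terms of \eqref{dq} arise because the number of edges is fixed and because a graph edge blocks at both ends.

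The greedy method of \cite{AF} wastes $O(q/L)$ colors, far too many for (i). We therefore begin by unbalancing the coloring. Below the threshold, every coloring has a few vertices that can move. Moving one of them frees the vertices for which it was the only obstacle, and a first moment calculation shows that such chains reach $3/4$ of all vertices. Some chain then ends in a fork, which takes two vertices out of the smaller half of the color classes at the cost of putting at most one in. We repeat this until the smaller classes are so small that the greedy method, applied to them alone, frees a large multiple of $q/L$ colors. After that we can afford its waste.

For (ii) we count colorings in which a large core of $H$ is frozen. We weight them so that every half-edge sees the same distribution of color patterns, whatever the degree of its vertex. The second moment is then within a constant factor of the square of the first, and short cycles account for that factor.

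\section{Re-coloring}\label{det}
We first describe the unbalancing step. Let $B(\s)$ be the union of the $\lfloor q/2\rfloor$ smallest color classes of $\s$, with ties broken by a fixed rule.

\begin{definition}
Let $\s$ be a proper coloring. A vertex $u$ {\em depends} on $v$ if exactly one edge blocks the color $\s(v)$ at $u$, and this edge contains $v$. A vertex $u\notin W$ is {\em $W$-loose} if some color other than $\s(u)$ is unblocked at $u$, or if $u$ depends on a vertex of $W$. A {\em fork} is a vertex outside $B(\s)$ on which at least three vertices of $B(\s)$ depend.
\end{definition}

Let $W_0=\emptyset$, and obtain $W_{t+1}$ from $W_t$ by adding all $W_t$-loose vertices. Paths and cycles refer to the vertex--edge incidence graph.

\begin{lemma}\label{fork}
Suppose that $v\in W_T$ is a fork, and that the edges meeting vertices at most $T+2$ steps from $v$ in $H$ contain no cycle. Then at most $T+2$ moves lead to a coloring $\s'$ with $|B(\s')|<|B(\s)|$.
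\end{lemma}
\begin{proof}
There are distinct vertices $v_0,\dots,v_t=v$ with $t<T$, such that a color $j\ne\s(v_0)$ is unblocked at $v_0$ and each $v_i$ depends on $v_{i-1}$. Choose $u,u'\in B(\s)\setminus\set{v_{t-1}}$ that depend on $v$. The edges witnessing these dependencies are distinct: if $k\ge3$ an edge blocks at only one vertex, and if $k=2$ they are different pairs. As there is no cycle, these vertices and edges form a tree, and no other edge contains two of these vertices.

Give $v_0$ the color $j$. Then give $v_i$ the color $\s(v_{i-1})$ for $i=1,\dots,t$, and finally give $u$ and $u'$ the color $\s(v)$. Each move is legal. Indeed, the only edge that originally blocked it contains a vertex that has just left the color in question, and all other edges at the moving vertex are as they were in $\s$. In total, the classes $j$ and $\s(v)$ each gain a vertex and the classes $\s(u)$ and $\s(u')$ each lose one. Since $v\notin B(\s)$, the classes that made up $B(\s)$ have shrunk in total size.
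\end{proof}

\begin{definition}
$H$ is {\em $(a,\gamma)$-compressible} if the following holds for every $U\subseteq V$. Every proper coloring of $H[U]$ from a palette of at least $a|U|/n+\gamma$ colors can be changed, by at most $2n$ moves within that palette, into one that uses at most $a|U|/n+\gamma$ colors.
\end{definition}

As in \cite{AF}, a {\em maximally independent sequence} in $H[U]$ is a sequence $V_1,V_2,\dots$ in which $V_i$ is a maximal independent subset of $U\setminus\bigcup_{j<i}V_j$. Given an ordering of a set $W$, call $w$ a {\em predecessor} of $v\neq w$ if some edge of $H[W]$ contains $w$ and has $v$ as its last vertex. Call $W$ {\em $b$-thin} if in some ordering every vertex has at most $b$ predecessors.

\begin{lemma}\label{greedy}
Suppose that for every $U$, every maximally independent sequence of length $\lfloor a|U|/n+\gamma\rfloor$ in $H[U]$ leaves a $b$-thin set uncovered. Then $H$ is $(a,\gamma+3b+1)$-compressible.
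\end{lemma}
\begin{proof}
Take the first $\lfloor a|U|/n+\gamma\rfloor$ colors in turn, and enlarge each class to a maximal independent subset of the vertices outside the earlier classes. This moves each vertex at most once. The remaining set $W$ has not been touched, is $b$-thin, and has at least $3b+1$ colors to itself. Fix a proper coloring of $H[W]$ with $b+1$ of these colors.

We can reach it by moving each vertex of $W$ at most twice. To see this, take by induction such a sequence for $W$ without its last vertex $v$. The predecessors of $v$ hold at most $3b$ colors during the sequence. Move $v$ to some other color at the start, and to its target color at the end.
\end{proof}

\begin{lemma}\label{spare}
Suppose that $H$ is $(q,\gamma)$-compressible and $\chi(H)\le(1-c)q$, where $c>0$. Then any two proper $q$-colorings that each leave at least $(\gamma+1)/c$ colors unused are at distance $O(qn)$ in $\G_q$.
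\end{lemma}
\begin{proof}
Let $T_1,\dots,T_\chi$ be the classes of an optimal coloring, largest first, and let $U_j=V\setminus\bigcup_{i\le j}T_i$. Move $T_1,T_2,\dots$ into the unused colors, one color each. Suppose that $T_1,\dots,T_j$ are now color classes, where $(\gamma+1)/c\le j<\chi$. Then
$$q|U_j|/n+\gamma\le q-j/(1-c)+\gamma\le q-j-1 .$$
So we can free one of the $q-j$ colors on $U_j$ and move $T_{j+1}$ into it. In this way both colorings reach the partition $T_1,\dots,T_\chi$. A spare color then lets us rename the classes at will.
\end{proof}

\section{Random hypergraphs below the threshold}\label{rand}
\begin{notation}
In estimates for functions of $q$, implied constants depend only on $k$. We write $O^*(x)$ for $O(xL^{O(1)})$. The degree and coefficients of the polynomial $\poly$ may depend on $q$.
\end{notation}

Let $H^*$ have as its edges $m$ independent uniform elements of $V^k$. It is simple with probability bounded away from zero, and is then distributed as $H$. Let $H_z$ be defined in the same way with a Poisson number of edges, of mean $zq^{k-1}n/k$. For any property $\mathcal P$,
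\begin{equation}\label{tilt}
\Pr(H\in\mathcal P)\le\poly\exp\set{\frac{dn}k\brac{\frac zy-1-\log\frac zy}}\Pr(H_z\in\mathcal P).
\end{equation}
Both parts of the theorem will be governed by
$$\Phi(z)=L-\frac zk-f(z)+\frac dk\brac{\frac zy-1-\log\frac zy},\qquad
\varphi=L-\frac yk-f(y)-\frac{y^2}{2d}\brac{\frac{(k\la-1)^2}k-\iota\la^2}.$$

\begin{lemma}\label{calc}
Let $y_0-O(1)\le y\le1.1L$. If $z=y(1+u/d)$ and $u=O^*(1)$, then
\begin{equation}\label{Phi}
\Phi(z)+\iota\frac{y^2\la^2}{2d}=\varphi+\frac{(u+y(k\la-1))^2}{2kd}+O^*\brac{\frac1{qd}}.
\end{equation}
If $|d-d_q|\ge q^{-1/4}$, then $\varphi$ has the sign of $d-d_q$ and $|\varphi|\ge q^{3/4-k}$.
\end{lemma}
\begin{proof}
The derivative of $L-y/k-f(y)$ is $\la-1/k+O^*(1/q)$. Taylor expansion gives \eqref{Phi}. For $|d-d_q|\le L^5$ it also gives $\varphi=(\la_0-1/k)(d-d_q)q^{1-k}+O^*(q^{-k})$. For other $d$, the concave function $L-y/k-f(y)$ has the required sign and absolute value at least $L^5q^{1-k}$, while the last term of $\varphi$ is $O(L^3q^{1-k})$.
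\end{proof}

\begin{lemma}\label{compress}
If $q/2\le a\le2q$ and $d\le y_0a^{k-1}$, then w.h.p.\ $H$ is $(a,O(q/L))$-compressible.
\end{lemma}
\begin{proof}
Let $C$ be a large constant. For $1\le j\le J=\lceil(1-\frac1{2k})L\rceil$ put
$$r_j=\lceil qe^{-j}/L\rceil,\qquad\tau_j=C+j+\log j,\qquad s_j=(1-\tau_j/y_0)/a=\Theta(1/q).$$
Then $ds_j^{k-1}\le y_0-\tau_j$. There are $\exp\set{O(je^{-j}n)}$ choices of disjoint sets $X,S_1,\dots,S_{r_j}$ with $|X|=\lceil e^{-j}n\rceil$ and $|S_i|\le s_jn$. In $H_y$, the probability that for every $i$, every vertex of $X$ forms an edge with $k-1$ vertices of $S_i$ is at most
$$\exp\set{-|X|r_je^{\tau_j-y_0}}\le\exp\set{-e^Cje^{-j}n/3}.$$
So w.h.p.\ there are no such sets.

Consider a maximally independent sequence in $H[U]$. Put $V_i$ in stage $j$ if the number of vertices of $U$ outside $V_1,\dots,V_i$ lies in $[e^{-j}n,e^{1-j}n)$. Fewer than $r_j$ sets of stage $j$ have size at most $s_jn$. The sets of stage $j$ other than the first have total size $n_j\le e^{1-j}n$. So stage $j$ contains at most
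$$1+r_j+\frac{n_j}{s_jn}\le 1+r_j+\frac{an_j}n+O\brac{\frac{qe^{-j}\tau_j}L}$$
sets. Summing over $j$, fewer than $e^{-J}n$ vertices remain after $a|U|/n+O(q/L)$ sets.

The probability that in $H^*$ some set of size $s\le e^{-J}n$ spans at least $s\sqrt q$ edges is at most
$$\sum_{s\le e^{-J}n}\brac{\frac{en}s\brac{\frac{ed(s/n)^{k-1}}{\sqrt q}}^{\sqrt q}}^s=o(1).$$
So w.h.p.\ all such sets are $O(\sqrt q)$-thin, and Lemma \ref{greedy} applies.
\end{proof}

In the next two lemmas $K$ is a constant, to be chosen in terms of $k$, and we assume that $y\ge y_0-kK$ and $d\le d_q-q^{-1/4}$. Thus $\la=\Theta(L)$.

\begin{lemma}\label{expand}
Let $\eta=q^{-2k}$. W.h.p., for every proper $q$-coloring and every $W$ with $|W|\le3n/4$, at least $\eta n$ vertices are $W$-loose.
\end{lemma}
\begin{proof}
We use \eqref{tilt} with $z=y(1-y(k\la-1)/d)$. Fix a partition $V_1,\dots,V_q$, a set $W$ of size $wn$, and a set $Z$ of fewer than $\eta n$ vertices. We bound the probability that the coloring is proper and that $Z$ contains all $W$-loose vertices. Write $|V_j|=x_jn/q$ and $|W\cap V_j|=w_jn/q$. As $3^{k-1}>k$, a first moment bound shows that w.h.p.\ no independent set has $3n/q$ vertices. So we assume that $x_j\le3$.

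By convexity, the probability that no edge is monochromatic is at most $e^{-zn/k}$. Independently of this, the number of edges blocking $j$ at $u\notin V_j$ is Poisson with mean $y_j=zx_j^{k-1}$. For $u\notin V_j\cup W\cup Z$ consider the event that no edge blocks $j$ at $u$, or exactly one does and it meets $W$. Its probability is at least
$$p_j=\min\set{e^{-y_j}(1+y_jw_j/x_j),\ L^4/q},$$
where $0/0=0$. Intersect it with an independent event to get an event $\mathcal B_{uj}$ of probability exactly $p_j$. None of the $\mathcal B_{uj}$ may occur. Put
$$c_j=-(1-x_j/q)\log(1-p_j),\qquad C=\sum_jc_j .$$

{\bf Step 1:} {\em The probability that no $\mathcal B_{uj}$ occurs is at most}
\begin{equation}\label{noB}
\poly\exp\set{n\brac{-(1-1.01(w+\eta))C+\iota\,\frac{(C\log(q/C))^2}{2d}+O^*\brac{\frac1{qd}}}}.
\end{equation}
For $k\ge3$ this is clear, since the events are independent. For $k=2$, different pairs of classes are independent. Let $U_i=V_i\setminus W$, and let $\mathcal A_{ij}$ be the event that none of the $n_i=|U_i\setminus Z|$ events $\mathcal B_{uj}$ with $u\in V_i$ occurs. The number $X$ of edges between $U_i$ and $U_j$ is Poisson with mean $\mu=zq|U_i||U_j|/n$. Given $X$, the events $\mathcal A_{ij}$ and $\mathcal A_{ji}$ are independent.

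If $X$ had mean $\mu'$ instead, then $\mathcal A_{ij}$ would have probability
$$\brac{1-p_je^{(\mu-\mu')/|U_i|}}^{n_i}\le(1-p_j)^{n_i}e^{o_{ij}(\mu'-\mu)},\qquad o_{ij}=\frac{n_i}{|U_i|}\cdot\frac{p_j}{1-p_j},$$
since the logarithm of the left side is concave in $\mu'$. Take $\mu'=x/(1+o_{ij})$ and divide by the probability that $X=x$ under this mean. We get
$$\Pr(\mathcal A_{ij}\mid X=x)\le e\sqrt{x+1}\,(1-p_j)^{n_i}e^{-\mu o_{ij}}(1+o_{ij})^x .$$
Averaging over $X$ gives $\Pr(\mathcal A_{ij}\cap\mathcal A_{ji})\le\poly(1-p_j)^{n_i}(1-p_i)^{n_j}e^{\mu o_{ij}o_{ji}}$. Now $zq|U_j|/n\le\log(1/p_j)$. So the sum of the exponents $\mu o_{ij}o_{ji}$ over $i<j$ is at most
$$\frac n{2zq}\brac{\sum_j\frac{p_j\log(1/p_j)}{1-p_j}}^2 .$$
Jensen's inequality and $\sum_j p_j=C(1+O^*(1/q))$ give \eqref{noB}.

{\bf Step 2:} $C\ge f(z)+\frac1{15}w\la\log L$.

Let $\ell(x)$ be the tangent at $x=1$ to $c(x)=-(1-x/q)\log(1-e^{-zx^{k-1}})$. Here $c(1)=f(z)/q\sim\la/q$ and $c'(1)\sim-(k-1)L\la/q$. As $\sum_j\ell(x_j)=f(z)$, it suffices to show that
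$$c_j\ge\ell(x_j)+\frac{w_j\la\log L}{15q}.$$
If $p_j=L^4/q$ this is clear, because $\ell(x_j)=O(L^2/q)$. If $x_j\ge1+\frac{\log L}{2kL}$, then $\ell(x_j)\le-\frac{\la\log L}{5q}$, and we use $c_j\geq0$ and $w_j\le3$. In the remaining case $x_j\sim1$ and $e^{-y_j}\ge\la/(q\sqrt L)$. The function $c$ is convex near 1, and so
$$c_j\ge c(x_j)+(1-x_j/q)(p_j-e^{-y_j})\ge\ell(x_j)+\frac{w_j\la\sqrt L}{2q}.$$

{\bf Step 3:} For given $w$, there are at most $\poly\exp\set{n(L+2kLw+O^*(\eta))}$ choices for the partition, $W$ and $Z$. When $k=2$, the second term in \eqref{noB} is $y^2\la^2/(2d)+O^*((C-f(z))/q+q^{-2})$. Hence the exponent of the union bound, divided by $n$, is at most
$$\Phi(z)+\iota\frac{y^2\la^2}{2d}+O^*\brac{\frac1{qd}}+O(Lw)-\frac15(C-f(z))\le\varphi+O^*(q^{-k})<0,$$
by Step 2 and Lemma \ref{calc}.
\end{proof}

\begin{lemma}\label{manyforks}
W.h.p., for every proper $q$-coloring with $q|B(\s)|/n\ge\lfloor q/2\rfloor-Kq/L$, every set $W$ of at least $3n/4$ vertices contains at least $n/10$ forks.
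\end{lemma}
\begin{proof}
Every class outside $B=B(\s)$ has size at least $(1-3K/L)n/q$, and the total excess of these classes over that size is at most $3Kn/L$. Call a class outside $B$ {\em normal} if it has at most $(1+100K/L)n/q$ vertices. The other classes outside $B$ cover at most $n/20$ vertices. So if $W$ has fewer than $n/10$ forks, then the normal classes contain a set $W'$ of at least $n/10$ vertices that are not forks. Then there are at most $2n$ pairs $(u,j)$ such that $u\in B$ depends on a vertex of $W'\cap V_j$.

Fix $\s$ and $W'$. In $H_y$ these events, for $u\in B$ and normal $V_j$, are independent. Each has probability $\Omega(L^2|W'\cap V_j|/n)$, so the expected number that occur is $\Omega(L^2n)$. By the Chernoff bound, at most $2n$ occur with probability $e^{-\Omega(L^2n)}$. There are only $(2q)^n$ choices of $\s$ and $W'$.
\end{proof}

\noindent{\em Proof of Theorem \ref{main}(i):}
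By \L uczak \cite{Lu} and Krivelevich and Sudakov \cite{KS}, w.h.p.\ $\chi(H)=(1+o_d(1))\brac{\frac{(k-1)d}{k\log d}}^{1/(k-1)}$. By monotonicity in $d$, there is $c=c(k)>0$ such that w.h.p.\ $\chi(H)\le(1-c)q$ whenever $d\le d_q$. Lemma \ref{compress} with $a=(d_q/y_0)^{1/(k-1)}=q+O^*(1)$ shows that $H$ is $(q,\gamma)$-compressible for some $\gamma=O(q/L)$. We take $\gamma$ at least as large as the bound in that lemma. Choose the constant $K$ so that $Kq/L-\gamma\ge(\gamma+1)/c$. By Lemma \ref{spare}, it suffices to free $Kq/L-\gamma$ colors in $O(n)$ moves, starting from any proper coloring.

If $d\le y_0(q-Kq/L)^{k-1}$, then Lemma \ref{compress} does this directly with $U=V$. Otherwise $y\ge y_0-kK$. By Lemma \ref{expand}, every proper coloring has $|W_T|\ge3n/4$ for $T=q^{2k}$. W.h.p.\ only $o(n)$ vertices violate the cycle condition of Lemma \ref{fork}. So by Lemmas \ref{manyforks} and \ref{fork} we can keep decreasing $|B(\s)|$, using at most $T+2$ moves each time, until
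$$q|B(\s)|/n<\lfloor q/2\rfloor-Kq/L .$$
Compressing $U=B(\s)$ within its own $\lfloor q/2\rfloor$ colors now frees $Kq/L-\gamma$ of them. \qed

\section{Random hypergraphs above the threshold}\label{frozen}
In this section $d$ is as in Theorem \ref{main}(ii). Thus $\la\le L$, $y/k\le0.55L$ and $\varphi\ge q^{3/4-k}$.

\begin{notation}
Let $\e=q^{-1/3}$. We write $\vs$ for a quantity that is $O(q^{-c})$ for some constant $c>0$, and $\negl$ for one that is $O(q^{-C})$ for every constant $C$. We write $\Ent$ for entropy, $\KL(\mu\|\mu')=\sum\mu\log(\mu/\mu')$ and $\Hel(\mu,\mu')=\sum(\sqrt\mu-\sqrt{\mu'})^2$.
\end{notation}
Recall that $\sqrt{\Hel}$ is a metric that does not increase when points are merged. If $\mu$ is a probability measure and $\mu'$ has total mass $|\mu'|$, then
\begin{equation}\label{hel}
\KL(\mu\|\mu')\ge\Hel(\mu,\mu')+1-|\mu'|.
\end{equation}

\subsection{The core}
Given its degrees, $H^*$ is a uniform bijection between the half-edges at the vertices and the $km$ slots of the edges. Let $X_0$ be the set of vertices whose degree differs from $d$ by more than $d^{2/3}$. Start with $X=X_0$. Expose all edges that meet $X$, add to $X$ any vertex that occupies two slots of exposed edges, and repeat. At the end, $V\setminus X$ is the {\em core}.

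The unexposed edges lie inside the core. They form a uniform bijection between the $N$ unexposed half-edges and the $N$ unexposed slots. A core vertex $v$ has $D_v=d(1+O(\e))$ unexposed half-edges. The core vertices in one component of the exposed edges form a {\em special group}. Every other core vertex forms an {\em ordinary group} by itself. For a group $\mathcal C$ let $D(\mathcal C)=\sum_{v\in\mathcal C}D_v$.

\begin{lemma}\label{core}
W.h.p.\ $|X|+\sum_{\mathcal C\ \mathrm{special}}D(\mathcal C)^{10}\le\negl\cdot n$, and $H^*[X]$ is $q$-colorable if it is simple.
\end{lemma}
\begin{proof}
W.h.p.\ $|X_0|\le\negl\cdot n$. Also w.h.p.\ any $t\le n/d^{11}$ edges cover at least $(k-1.1)t$ vertices, since the sum over these $t$ of $\binom mt2^{kt}(kt/n)^{1.1t}$ is $o(1)$.

Suppose that $b$ vertices of $X_0$ cause $c$ vertices to be added. The $2c$ responsible slots lie in $t\le2c$ edges. Each of these edges has a further slot occupied by the vertex that caused its exposure. So they cover at most $(k-1)t+b-c$ vertices, and $c\le b+0.2c$ as long as $2c\le n/d^{11}$. It follows that $|X|\le3|X_0|$. Hence $H^*[X]$ has bounded degeneracy, which gives the coloring. It also follows that the part $S$ of $X$ in any component has $|S\cap X_0|\ge|S|/3$. Moreover $S$ is connected through its incident edges, because core vertices are leaves of the component.

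We bound the sum of $(|S|+\deg S)^{10}$ over all connected $S$ with $|S\cap X_0|\ge|S|/3$. The expected number of minimal trees in the incidence graph that connect $s$ vertices is at most $n\,O(d)^s$. Such a tree fixes fewer than $2s$ slots. Given these, Bernstein's inequality, applied to each choice of signs, shows that $\sum_{v\in S}|\deg v-d|\ge sd^{2/3}/3$ with probability $e^{-\Omega(sd^{1/3})}$. By Cauchy--Schwarz, the sum has expectation $ne^{-\Omega(d^{1/3})}$. The terms with $|S|+\deg S>r$ contribute $o_r(1)n$ to this expectation. The other terms count bounded local configurations, so their sum is concentrated by Chebyshev's inequality. Finally $D(\mathcal C)\le2kd\deg S$.
\end{proof}

From now on we condition on the degrees and the exposed edges. We assume that the exposed edges are simple, that Lemma \ref{core} holds, and that the empirical law of the $D_v$ is within $\negl$ of the Poisson law with mean $d$. Edges and half-edges will now mean unexposed ones. Put $n_1=N/d=(1+\negl)n$.

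\subsection{A weighted count of frozen colorings}
A {\em word} is a non-constant element of $[q]^k$. It is {\em critical} if $k-1$ of its letters are equal. Define a probability measure on words by
$$\nu(\om)=q^{-k}\kappa(\om),\qquad\kappa(\om)=\frac zy\brac{1+\beta\,1_{\om\text{ critical}}}.$$
Here $\beta=0$ if $k=2$ and $\beta=1/(e^z-1)$ if $k\ge3$. The number $z=y+O^*(1/d)$ solves the normalization $d=z(q^{k-1}-1+k(q-1)\beta)$. We put $\kappa=0$ on constant sequences.

Let $\nu_a$ be the law of $\om$ given $\om_1=a$. The words $(a,j,\dots,j)$ are called {\em blocking}. Each has $\nu_a$-measure $t/d$, where $t=z(1+\beta)=y+O^*(1/q)$. Their total measure is $p=(q-1)t/d$, which is 1 if $k=2$ and $O(1/q)$ otherwise.

A {\em star} of color $a$ and degree $D$ is a sequence of $D$ words beginning with $a$. It is {\em full} if it contains all $q-1$ blocking words. For a parameter $\theta$ let
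$$\tilde\nu_a(\om)=\nu_a(\om)\brac{1+\theta p-\theta\,1_{\om\text{ blocking}}}.$$
Let $P_D$ be the probability that $D$ independent samples from $\tilde\nu_a$ form a full star, and let $\mu^a_D$ be their law conditioned on this event. Below, $D$ ranges over the possible core degrees, and $\E_D$ is the average over core vertices.

\begin{lemma}\label{star}
For each $D$ there is $\theta=O^*(1/q)$ such that every coordinate of $\mu_D^a$ has law $\nu_a$. With this choice, $P_D=e^{-\la}(1+O^*(\e))$ and
\begin{equation}\label{ent}
L+\E_D\Ent(\mu^a_D)\ge d(1-1/k)\Ent(\nu)+\varphi/2 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that each of $D'=d(1+O(\e))$ balls falls in each of $r\in\set{q-2,q-1}$ given bins with probability $s/D'$, where $s=y+O^*(\e)$. Then all these bins are hit with probability
\begin{equation}\label{occ}
\sum_i(-1)^i\binom ri\brac{1-\frac{is}{D'}}^{D'}=(1-e^{-s})^r\brac{1-\frac{y^2(\la^2-\la)}{2d}+O^*\brac{\frac\e d}}.
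\end{equation}
Indeed, the terms with $i>L^2$ are negligible. For the others, expand $e^{is}(1-is/D')^{D'}=1-i^2s^2/(2D')+\cdots$ as a polynomial in $i$ with error $O^*(d^{-5})$. Then use the identity
$$\sum_i(-1)^i\binom rie^{-is}(i)_l=(1-e^{-s})^r(r)_l(1-e^s)^{-l}.$$
The truncation causes a relative error $O^*(e^{2\la}d^{-5})=O^*(d^{-3})$. This proves \eqref{occ} and the estimate for $P_D$.

For $k=2$ take $\theta=0$. For $k\ge3$, the tilt multiplies the odds that a given coordinate is blocking by $1-\theta+O(\theta^2)$. By \eqref{occ}, the conditioning multiplies them by $1+e^{-y}+O^*(\e/q)$. By continuity some $\theta=e^{-y}+O^*(\e/q)$ restores the original odds, and hence the law $\nu_a$.

Let $K_D=\KL(\mu_D^a\|\nu_a^{\otimes D})=-\log P_D-D\KL(\nu_a\|\tilde\nu_a)$. Then $\Ent(\mu_D^a)=D(\Ent(\nu)-L)-K_D$. Since $\varphi\ge q^{3/4-k}$, it suffices to show that
\begin{equation}\label{ent2}
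L-\frac dk\sum_\om\nu(\om)\log\kappa(\om)-\E_DK_D\ge\varphi-O^*(\e/d).
\end{equation}
We omit errors $O^*(\e/d)$ in the rest of the proof. Put $t_D=tD/d$, which has mean $t$ and variance $y^2/d$.

{\bf Case 1:} $k=2$. Here $t=z=d/(q-1)$. By \eqref{occ}, $K_D=f(t_D)+y^2(\la^2-\la)/(2d)$. As $f''=\la+O^*(\e)$ in the relevant range, $\E_DK_D=f(z)+y^2\la^2/(2d)$. So the left side of \eqref{ent2} is $\Phi(z)-y^2\la^2/(2d)$. This equals $\varphi$, by \eqref{Phi} with $u=y+O^*(1/q)$.

{\bf Case 2:} $k\ge3$. Let
$$J(t)=\max_{s>0}\set{f(s)+(q-1)(t-s-t\log(t/s))}.$$
The maximum is attained where $t=s/(1-e^{-s})$. So $J'(t)=-f(s)$, and $J''=\la+O^*(\e)$ in the relevant range. With $s=t_D(1+\theta p-\theta)$ we have
$$D\KL(\nu_a\|\tilde\nu_a)=(q-1)t_D\log\frac{t_D}s-D(1-p)\log(1+\theta p)=(q-1)\brac{t_D\log\frac{t_D}s-t_D+s}+\frac{y^2\la^2}{2d}.$$
By \eqref{occ}, $K_D\le J(t_D)-y^2\la/(2d)$. Averaging gives
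$$\E_DK_D\le J(t)=f(z)+(q-1)(\beta z-t\log(1+\beta)).$$
Also $\frac dk\sum\nu\log\kappa=\frac dk\log\frac zy+(q-1)t\log(1+\beta)$, and the normalization says that $k(q-1)\beta z=d+z-dz/y$. So the left side of \eqref{ent2} is at least $\Phi(z)$, which is at least $\varphi$ by \eqref{Phi}.
\end{proof}

We now color $V$ at random. In each component of the exposed edges, fix a proper coloring of the vertices in $X$. Give each core vertex of the component an independent uniform color, different from the color of one chosen $X$-vertex of its exposed edge. Then apply a uniform permutation of $[q]$ to the component. All other vertices get independent uniform colors. The resulting $\s$ is proper on the exposed edges, each $\s_v$ is uniform, and different groups are independent.

Label the half-edges at each core vertex $v$ by an independent star with law $\mu_{D_v}^{\s_v}$. Call this labeling $\xi$. Every label $\xi_h$ has law $\nu$. A {\em wedge} is an ordered pair of distinct half-edges in one group, and its {\em type} is the joint law of its labels. There is at most one type for each degree, and at most two more for half-edges at different vertices. Call $\xi$ {\em typical} if the number of occurrences of each star, and of each pair of labels on wedges of each type, is within $n^{0.9}$ of its mean. By Hoeffding's inequality this fails with probability $e^{-\Omega(n^{0.8})}$.

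We will use the local limit theorem for the label counts of $\xi$, and for the counts of pairs of labels of two independent copies. These are sums of independent vectors, one for each group, and $\sum_{\mathcal C} D(\mathcal C)^{10}$ is at most linear in $n$. Linearly many ordinary groups have degree $\lfloor d\rfloor$, and linearly many have degree $\lfloor d\rfloor+1$. Differences of their possible values generate all integer vectors with sum zero. So the point probabilities are asymptotic to a non-degenerate Gaussian density, uniformly within $O(\sqrt n\log n)$ of the mean. (As usual, one tilts exponentially and bounds the characteristic function by that of these ordinary groups.)

Independently, assign words to the $N/k$ edges uniformly at random, subject to using each $\om$ a prescribed number $N\nu(\om)/k+O(1)$ of times. Label each slot with the word of its edge, rotated cyclically to begin at that slot. Call this labeling $\zeta$. Let $\mathcal L$ be the set of labelings of the half-edges with the same label counts as $\zeta$. Then $\Pr(\xi\in\mathcal L)\ge1/\poly$. For a bijection $\mathbf b$ from half-edges to slots define
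$$Y(\mathbf b)=|\mathcal L|\cdot\Pr(\xi=\zeta\circ\mathbf b\mid\xi\in\mathcal L,\ \xi\text{ typical}).$$
Then $\E Y=1$. If $Y>0$, then $H^*$ has a proper coloring in which the core is frozen.

The {\em overlap} $\pi$ of two labelings is the empirical law of their pairs of labels. We have
\begin{equation}\label{Y2}
\E Y^2=\sum_\pi\mathsf P(\pi)\mathsf Q(\pi)/\mathsf U(\pi).
\end{equation}
Here $\mathsf P$, $\mathsf Q$ and $\mathsf U$ are the laws of the overlap of two independent copies of the conditioned $\xi$, of $\zeta$, and of a uniform element of $\mathcal L$, respectively.

\subsection{Two stars at one vertex}
Let $R$ be a doubly stochastic $q\times q$ matrix with rows $R_i$. Call $i$ {\em heavy} if $\delta_i=1-\max_jR_{ij}<0.1$, and {\em light} otherwise. Put
$$S_r=\frac1q\sum_{i,j}R_{ij}^r-q^{1-r},\qquad G=e^{-y}\sum_{i\text{ heavy}}e^{-y\delta_i}=O(LS_2).$$
Fix colors $a,a'$ and consider pairs $(\om,\om')$ with $\om_1=a$ and $\om'_1=a'$. For $i\ne a$, {\em row} $i$ is the set of pairs with $\om=(a,i,\dots,i)$. For $j\ne a'$, {\em column} $j$ is the set with $\om'=(a',j,\dots,j)$. Rows and columns are {\em lines}, and row $i$ meets column $j$ in the {\em cell} $ij$. Two stars are both full exactly when their pairs of labels hit every line.

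Consider a Poisson process of pairs, with intensities $y_i$ on rows, $y'_j$ on columns and $w_{ij}$ on cells. For any collection of rows and columns,
\begin{equation}\label{NA}
\Pr(\text{columns all hit}\mid\text{rows all hit})\le\prod_j(1-\alpha_j),\qquad\alpha_j=e^{-y_j'}\prod_i\brac{1-\frac{e^{w_{ij}}-1}{e^{y_i}-1}}.
\end{equation}
Indeed, $\alpha_j$ is the conditional probability that column $j$ is missed. Independent non-negative variables, conditioned on not all being zero, are negatively associated: for increasing functions of disjoint sets of them that vanish at zero, the conditioning divides both means and the mean of the product by the same number, which is at most 1. Different rows are independent. So \eqref{NA} follows from the closure of negative association under independent unions and increasing functions of disjoint sets \cite{JP}.

\begin{lemma}\label{cover}
Let $\sm$ be a probability measure on pairs, and take at least $2q-b$ lines. Suppose that $|d\,\sm(\ell)-y|\le q^{-1/10}$ on these lines, and $d\,\sm(ij)\le yR_{ij}+q^{-1/10}$ on the cells where they meet. Then $d(1+O(\e))$ independent samples hit all these lines with probability at most $\exp\set{-2\la+G+O^*(q^{-1/10}+b/q)}$.
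\end{lemma}
\begin{proof}
The event is increasing. So we may use a Poisson number of samples, with mean larger by a factor $1+\e$, at the cost of a factor $1+\negl$. By \eqref{NA}, the logarithm of the probability is at most
$$-\sum_ie^{-y_i}-\sum_je^{-y'_j}+\sum_{i,j}e^{-y_j'}\frac{e^{w_{ij}}-1}{e^{y_i}-1}.$$
The cells with $R_{ij}>0.9$ contribute at most $G(1+O(q^{-1/10}))$ to the last sum. For the others, $e^{w_{ij}}-1=O(w_{ij}e^{0.9y})$ and $\sum_jw_{ij}\le y_i$. So they contribute $O(qye^{-1.1y})=O^*(q^{-1/10})$.
\end{proof}

For a probability measure $\gamma$ on pairs of words beginning with $a,a'$, let $\gamma_0=\nu_a\otimes\nu_{a'}$ and $t'=t^2/y$, and define
\begin{align*}
K(\gamma)&=\sum_{\text{lines }\ell}\brac{\sqrt{d\gamma(\ell)}-\sqrt t}^2+\sum_{\text{cells }ij}\brac{\sqrt{d\gamma(ij)}-\sqrt{t'R_{ij}^{k-1}}}^2,\\
g(\gamma)&=\max\set{0,\ \max_D\ \log\E\prod_{h=1}^D\frac{\gamma(\xi_h,\xi_h')}{\gamma_0(\xi_h,\xi_h')}},\qquad(\xi,\xi')\sim\mu_D^a\otimes\mu_D^{a'}.
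\end{align*}

\begin{lemma}\label{g}
Write $K=K(\gamma)$.
\begin{enumerate}[(a)]
\item $g(\gamma)\le G+O^*(q^{-1/10})(1+K)$.
\item If $S_2\le q^{-1/40}$, then $g(\gamma)\le(1+\vs)G+\vs(K+S_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $D$. Let $\sm_0=\tilde\nu_a\otimes\tilde\nu_{a'}$, let $\sm_1=\sm_0\gamma/\gamma_0=(1+O^*(1/q))\gamma$, and let $\sm_s=(1-s)\sm_0+s\sm_1$. The expectation defining $g$ is $W(1)$, where
$$W(s)=P_D^{-2}\,\sm_s^{\otimes D}(\text{every line is hit})=\E\prod_h\brac{1-s+s\frac{\gamma(\xi_h,\xi'_h)}{\gamma_0(\xi_h,\xi'_h)}}.$$
Put $\Delta=D(\sm_1-\sm_0)$ and $\Delta^\circ=D(\gamma-\gamma_0)$. For a set $A$ of lines let $\Delta_A$ be the measure of their intersection, so that $\Delta_\emptyset$ is the total mass. From the definition of $\tilde\nu$,
\begin{equation}\label{Delta}
\begin{gathered}
\Delta_\emptyset=O(\theta)\sum_\ell\Delta^\circ_\ell+\theta^2\sum_{i,j}\Delta^\circ_{ij},\qquad\Delta_{ij}=O(1)\Delta^\circ_{ij},\\
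\Delta_\ell=O(1)\Delta^\circ_\ell+O(\theta)\sum_{ij\subseteq\ell}\Delta^\circ_{ij}.
\end{gathered}
\end{equation}

(a) We have $\sum_\ell|\Delta_\ell^\circ|=O^*(K+\sqrt{qK})$ and $\sum_{i,j}|\Delta^\circ_{ij}|=O^*(q+K)$. So $\Delta_\emptyset=O^*(q^{-1/2})(1+K)$, and normalizing $\sm_1$ costs a factor at most $e^{\Delta_\emptyset}$. Discard the $O(q^{1/4}K)$ lines involved in a term of $K$ that exceeds $q^{-1/4}$, and apply Lemma \ref{cover}.

(b) By (a) we may assume that $K\le q^{-1/20}$. Then $D\sm_s(\ell)=y+\vs$ for every line, and $w_{ij}(s):=D\sm_s(ij)\le yR_{ij}+\vs$ for every cell. Also $\sum(\Delta_\ell^\circ)^2=O^*(K)$ and $\sum(\Delta^\circ_{ij})^2=O^*(K+qS_2)$. Let $A,B$ range over sets containing at most one row and at most one column. By \eqref{Delta} and Cauchy--Schwarz,
\begin{equation}\label{norm}
\sum_Aq^{-|A|}\Delta_A^2=O^*((K+S_2)/q).
\end{equation}

We have $W(0)=1$. We also have $W'(0)=0$, because each pair $(\xi_h,\xi'_h)$ has law $\gamma_0$. Inclusion--exclusion for the last two samples gives
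$$W''(s)=\brac{1-\frac1D}\sum_{A,B}(-1)^{|A\cap B|}p_{A\cup B}\,\Delta_A\Delta_B,$$
where $p_C=P_D^{-2}\,\sm_s^{\otimes(D-2)}(\text{the set of missed lines is }C)$. The measure of the event that $C$ is missed is at most $(1+\vs)\exp\{-|C|y+\sum w_{ij}(s)\}$, the sum being over cells where two lines of $C$ meet. Conditioning on this event removes total intensity $O(L)$ from the other lines. So Lemma \ref{cover} applies to them with $b=O(q^{1/4})$. As $G\le\vs$,
\begin{equation}\label{pC}
p_C\le(1+\vs)\exp\Big\{-|C|y+\sum w_{ij}(s)\Big\}.
\end{equation}

We first bound the terms with $A\ne B$. By \eqref{norm}, they total at most $\vs(K+S_2)$ provided that
\begin{equation}\label{frob}
\sum_{A\ne B}p_{A\cup B}^2\,q^{|A|+|B|}\le\vs q^2.
\end{equation}
Let $C=A\cup B$ and $c=|C|$. Then $|A|+|B|\le c+1$ if $c\le3$, and $|A|+|B|=4$ if $c=4$. Call a cell {\em big} if $R_{ij}\ge1/20$. There are $b'=O(qS_2)=O(q^{39/40})$ big cells. Other cells have $w_{ij}\le y/10$, and the cells in one line have total intensity at most $y+\vs$. So up to factors $O^*(1)$ we have the following bounds, which prove \eqref{frob}.
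$$\begin{array}{l|c|c|c}
\text{kind of }C&\text{number}&p_C&\text{contribution}\\\hline
c\le3,\text{ no big cell}&q^c&q^{0.2-c}&q^{1.4}\\
c\le3,\text{ some big cell}&b'q^{c-2}&q^{1-c}&b'q\\
c=4,\text{ no big cell}&q^4&q^{-3.6}&q^{0.8}\\
c=4,\text{ big cells all in one line}&b'q^2&q^{-2.8}&b'q^{0.4}\\
c=4,\text{ two big cells not in one line}&b'^2&q^{-2}&b'^2
\end{array}$$

Now let $A=B$. Unless $A$ corresponds to a cell with $R_{ij}>0.9$, we have $p_Aq^{|A|}=O^*(q^{0.9})$. So these terms also total at most $\vs(K+S_2)$. If $R_{ij}>0.9$, then $\Delta_{ij}>0$ and
$$\int_0^1(1-s)e^{-2y+w_{ij}(s)}\Delta_{ij}^2\,ds\le e^{-2y+w_{ij}(1)}\le(1+\vs)e^{-y-y\delta_i}.$$
Part (b) now follows from $\log W(1)\le W(1)-1=\int_0^1(1-s)W''(s)\,ds$.
\end{proof}

\subsection{The second moment}
\begin{lemma}\label{second}
There is $c=c(q,k,d)>0$ such that every term of \eqref{Y2} is at most $\poly\exp\set{-cn\|\pi-\nu\otimes\nu\|^2}$.
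\end{lemma}
\begin{proof}
If $\mathsf Q(\pi)>0$, then $\pi$ is invariant under rotating both words, and its marginals are $\nu+O(1/n)$. By mixing in a product measure with weight $O(1/n)$, we may assume that its marginals are exactly $\nu$ and its entries are $\Omega(1/n)$. This changes the estimates below by factors $\poly$.

Every pair $(\om_l,\om'_l)$ has the same law $\rho=R/q$ under $\pi$, where $R$ is doubly stochastic. Put $I_i=L-\Ent(R_i)$ and $I=\frac1q\sum_iI_i$. The function $(x\log x-x+1)/(x-1)^2$ is decreasing. This and Taylor expansion give, for $1\le r\le k$,
\begin{equation}\label{rowKL}
0\le\sum_jR_{ij}^r-q^{1-r}\le(1+O(1/q))\sum_j(R_{ij}-1/q)^2,\qquad\sum_j(R_{ij}-1/q)^2\le\frac{I_i}{L-1}.
\end{equation}

{\bf Step 1: a general bound.} By Stirling's formula and the convexity of $\KL$,
\begin{equation}\label{QU}
\mathsf Q(\pi)/\mathsf U(\pi)\le\poly\exp\set{(1-1/k)N\KL(\pi\|\nu\otimes\nu)}.
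\end{equation}
To bound $\mathsf P(\pi)$ we drop the conditioning, at the cost of a factor $\poly$. Let $\psi=\log((1-\e)q^2\rho+\e)$, so that $\sum\rho\psi\ge(1-\e)I$ and $\|\psi\|_\infty^2=O(q^6I)$. Apply Markov's inequality to $\exp\set{\sum_vD_v\psi(\s_v,\s_v')/\max_u D_u}$. An ordinary group contributes a factor at most 1 to the expectation, by Jensen's inequality. The special groups contribute at most $e^{\negl\cdot nI}$, by Hoeffding's lemma and Lemma \ref{core}. So the pairs of colors on the half-edges have empirical law $\rho$ with probability at most $e^{-(1-O(\e))n_1I}$.

Given such colors, let $\pi^{aa'}$ be $\pi$ conditioned on $(\om_1,\om_1')=(a,a')$. Apply Markov's inequality to the product over all half-edges of $\pi^{aa'}/(\nu_a\otimes\nu_{a'})$. The overlap is $\pi$ with conditional probability at most
$$\exp\set{-N(\KL(\pi\|\nu\otimes\nu)-I)+(1+O(\e))n_1\bar g},\qquad\bar g=\sum_{a,a'}\rho(a,a')g(\pi^{aa'}).$$

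Let $\pi^*(\om,\om')=\kappa(\om)\kappa(\om')\prod_l\rho(\om_l,\om'_l)$ and $\mathcal H=d\Hel(\pi,\pi^*)$. By \eqref{hel},
$$\KL(\pi\|\nu\otimes\nu)=kI+\KL(\pi\|\pi^*)\ge kI+\mathcal H/d-(|\pi^*|-1).$$
Write $\kappa=\frac zy(1-(1+k\beta)M+\beta\sum_lM_l)$, where $M$ indicates that all letters are equal and $M_l$ that all but the $l$th are. Under $\rho^{\otimes k}$, the covariance of $M(\om)$ and $M(\om')$ is $q^{1-k}S_k$. For $k\ge3$, the pairs $(M,M_l)$, $(M_l,M_l)$ and $(M_l,M_{l'})$ with $l\neq l'$ have covariances $q^{1-k}S_{k-1}$, $q^{2-k}S_{k-1}$ and $q^{1-k}S_{k-2}$. So $d(|\pi^*|-1)=yS_k+O^*(S_2/q)$. Altogether, our term is at most $\poly e^{n_1\Psi}$, where
$$\Psi=\frac ykS_k-(1-O(\e))I-\frac{\mathcal H}k+(1+O(\e))\bar g.$$

Restrict $d\pi^*/\rho(a,a')$ to pairs beginning with $a,a'$. It gives cell $ij$ the mass $t'R_{ij}^{k-1}$. By the formula for $\kappa$, it gives row $i$ the mass
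$$t\Big(1+O\Big(|R_{ia'}-1/q|+\beta\sum_j(R_{ij}-1/q)^2\Big)\Big),$$
and similarly for columns. Hence $\sum\rho(a,a')K(\pi^{aa'})\le5\mathcal H+O^*(S_2)$. With $F=\frac ykS_k+G-I$, Lemma \ref{g} and \eqref{rowKL} give
\begin{equation}\label{Psi}
\Psi\le F-\frac{\mathcal H}{2k}+\begin{cases}O^*(q^{-1/10})&\text{always},\\ \vs I&\text{if }I\le q^{-1/40}.\end{cases}
\end{equation}

{\bf Step 2: the rows of $R$.} Write $F=\frac1q\sum_iF_i$ in the obvious way. If $i$ is light, then \eqref{rowKL} gives $F_i\le-0.4I_i$. If $i$ is heavy, put $u_i=1-e^{-y\delta_i}$. We have $\Ent(R_i)\le\delta_i(L+1+\log(1/\delta_i))$ and $u_i\ge0.63\min\set{1,y\delta_i}$. Therefore
\begin{equation}\label{heavy}
\Ent(R_i)+\delta_i\le0.2Lu_i+\negl,
\end{equation}
where the last term is needed only if $\delta_i<e^{-L^2/10}$. Since $\varphi>0$ and $\varphi+\la=L-y/k+O^*(1/q)\ge0.44L$, every heavy $i$ has
$$F_i\le-\varphi-\la u_i+\Ent(R_i)+O^*(1/q)\le-\varphi/2-\delta_i+O^*(1/q).$$

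Let $xq$ be the number of heavy $i$, and put $\bar\delta=\frac1q\sum_{\text{heavy}}\delta_i$ and $I_{\rm lt}=\frac1q\sum_{\text{light}}I_i$. After renaming the colors of the second labeling, the entries above $0.9$ lie on the diagonal. Let $h_i=\sum_{j\text{ heavy}}R_{ij}$. Then $\sum_{\text{light}}h_i\le q\bar\delta$. The variational formula for $\KL$ gives, for every $s>0$,
\begin{equation}\label{light}
I_i\ge-sh_i-\log(1-x+xe^{-s}).
\end{equation}
Taking $s=1$ we get $I_{\rm lt}\ge0.6x(1-x)-\bar\delta$. Consequently
$$F\le-\tfrac1{10}\brac{I_{\rm lt}+\bar\delta+x(1-x)+x\varphi}+O^*(x/q).$$

Suppose that $x\le1/2$. As $I\le I_{\rm lt}+xL$, we have $F\le-I/(30L)$. Whether or not $I\le q^{-1/40}$, \eqref{Psi} then gives $\Psi\le-I/(40L)-\mathcal H/(2k)$. This suffices, because $\|\pi-\nu\otimes\nu\|^2$ is at most $I+\mathcal H$ times a constant depending on $q$.

Suppose that $x>1/2$, and let $\delta=\bar\delta+1-x$. If $\delta+\varphi\ge q^{-1/20}$, then \eqref{Psi} gives $\Psi\le-q^{-1/20}/30$, which again suffices.

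{\bf Step 3: nearly equal colorings.} It remains to treat the case $\delta+\varphi<q^{-1/20}$. Then $\la\ge0.44L$. Fix a typical $\xi$, and let $Z$ be the number of labelings $\xi'$ that consist of full stars and have overlap $\pi$ with $\xi$. By \eqref{ent}, each typical $\xi'$ has probability at most $\exp\set{-(1-1/k)N\Ent(\nu)-n\varphi/3}$. In view of \eqref{QU} and $\varphi\ge q^{-k}$, it suffices to prove that
\begin{equation}\label{Xi}
\Xi:=\frac{\log Z}{n_1}-d(1-1/k)\Ent(\om'\mid\om)\le\negl.
\end{equation}
Here entropies refer to $(\om,\om')\sim\pi$. Let $\pi^\circ(\om,\om')=\nu(\om)\prod_lR_{\om_l\om'_l}$, where $\om'$ ranges over all of $[q]^k$. Put
$$E=\Ent(\om_1'\mid\om_1),\qquad\mathcal D=\KL(\pi\|\pi^\circ)=kE-\Ent(\om'\mid\om),\qquad\mathcal D_1=E-\Ent(\om'_1\mid\om).$$
Then $\mathcal D_1$ is the divergence between the two marginals on $(\om,\om'_1)$, so $\mathcal D_1\le\mathcal D$. Since $\pi$ gives no mass to constant $\om'$, \eqref{hel} shows that
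\begin{equation}\label{calD}
d\mathcal D\ge d\,\pi^\circ(\om'\text{ constant})\ge\frac zq\sum_i\Big(1-\sum_jR_{ij}^k\Big).
\end{equation}

We first count the choices for the colors $\s'_v$. Fix, in one of $\poly$ ways, the empirical joint law of the degree of $v$, its star in $\xi$, and $\s'_v$. Among the vertices of degree $D$, the logarithm of the number of choices per vertex is at most the entropy of $\s'_v$ given the star. As $\xi$ is typical, this is
$$\Ent(\s'_v\mid\s_v)-\E\,\KL\brac{\text{law of the star given }\s_v,\s_v'\ \big\|\ \mu_D^{\s_v}}+o(1).$$
Summed over all vertices, the first terms give at most $-\sum_v\log R_{\s_v\s'_v}\le(1+\vs)n_1E$. For the second terms use the variational formula with test function $\sum_h\log(\gamma_1/\nu_a)(\xi_h)$, where $\gamma_1$ is the first marginal of $\pi^{aa'}$. Its logarithmic moment is at most $\vs d\KL(\gamma_1\|\nu_a)$. This follows from Lemma \ref{g}(b), applied to $\gamma_1\otimes\nu_{a'}$ and the constant matrix. So the second terms subtract at least $(1-\vs)N\mathcal D_1$, and there are at most
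$$\exp\set{(1+\vs)n_1E-(1-\vs)N\mathcal D_1+o(n)}$$
choices for $\s'$.

Given $\s'$, draw each $\xi'_h$ at $v$ independently from $\pi(\,\cdot\mid\om=\xi_h,\ \om_1'=\s'_v)$. Each labeling with overlap $\pi$ has probability $\exp\set{-N\Ent(\om'\mid\om,\om'_1)}$. If $\s_v$ is heavy, let $b_v$ be the probability that the new star at $v$ would fail to be full if $\s'_v$ were $\s_v$. Otherwise let $b_v=0$. Put $\bar b=\sum_vb_v/n_1$. At most $2\delta n_1$ vertices have $\s'_v\ne\s_v$. So all new stars are full with probability at most $e^{-n_1(\bar b-2\delta)}$. Since $\Ent(\om'\mid\om,\om_1')=\Ent(\om'\mid\om)-E+\mathcal D_1$, we obtain
\begin{equation}\label{Xi2}
\Xi\le(1+\vs)E-(1-\vs)d\mathcal D/k-\bar b+2\delta+o(1).
\end{equation}

Put $u_j=1$ for light $j$. We claim that
\begin{equation}\label{bbar}
\bar b\ge(1-\vs)e^{-y}\sum_ju_j-\vs d\mathcal D-\negl.
\end{equation}
Fix a heavy $a$. Compare $\mu^a_D$, with $D$ Poisson, to a Poisson process of intensity $d\nu_a$ conditioned to be full. Outside an event of negligible probability, $D$ is a possible core degree and the number of blocking words is $pD+O(q^{2/3})$. On such stars the two laws agree up to a factor $1+\vs$, by Lemma \ref{star}. So in proving \eqref{bbar} we may use the Poisson process of pairs with intensity $d\nu_a(\om)\pi(\om'\mid\om,\om_1'=a)$, conditioned to hit every row.

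Let $K_a$ be the value of $\Hel$ between this intensity and the reference intensity $d\nu_a(\om)\prod_{l\ge2}R_{\om_l\om_l'}$. Replacing the marginal of $\pi$ on $(\om,\om_1')$ by that of $\pi^\circ$ gives a measure whose $\Hel$ from $\pi^\circ$ is at most $4\mathcal D$, by the triangle inequality. Hence $\frac1q\sum_{a\text{ heavy}}K_a\le5d\mathcal D$. For $j\ne a$ let $K_{aj}$ be the part of $K_a$ coming from row $j$ and column $j$. We show that the quantities in \eqref{NA} satisfy
\begin{equation}\label{alpha}
\alpha_j\ge e^{-y}\brac{(1-\vs)u_j-2\sqrt q\,K_{aj}}.
\end{equation}

We may assume that $K_{aj}\le q^{-1/2}$. Every row has intensity $t$. The reference intensity gives column $j$ mass at most $t$, and cell $ij$ mass at most $tR_{ij}$. So $y_j'\le y+\vs$, and the factors of $\alpha_j$ with $R_{ij}\le0.9$ have product at least $1-\vs$. This proves \eqref{alpha} for light $j$. For heavy $j$ there is one more factor, which is at least $1-e^{-(t-w_{jj})}$. The part of row $j$ outside cell $jj$ has reference mass at least $t\delta_j$. So $\sqrt{t-w_{jj}}\ge\sqrt{t\delta_j}-\sqrt{K_{aj}}$, whence $t-w_{jj}\ge(1-q^{-1/2})t\delta_j-\sqrt qK_{aj}$. This proves \eqref{alpha} for heavy $j$.

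Now $e^{-y}\sum_ju_j=O^*(\delta)\le\vs$. By \eqref{NA} and \eqref{alpha}, some column is missed with probability at least $(1-\vs)e^{-y}\sum_{j\ne a}u_j-\vs K_a$. Averaging over $a$ gives \eqref{bbar}.

Substitute \eqref{bbar} and then \eqref{calD} into \eqref{Xi2}. With $\delta_i$ replaced by 1 for light $i$, we get
$$\Xi\le\negl+\frac1q\sum_i\brac{(1+\vs)\Ent(R_i)+2\delta_i-(1-\vs)\Big(\frac yk\Big(1-\sum_jR_{ij}^k\Big)+\la u_i\Big)}.$$
By \eqref{heavy} and $u_i\ge9\delta_i$, a heavy $i$ contributes at most $-L\delta_i+\negl$ to the sum. A light $i$ contributes at most $F_i+4\le4-0.4I_i$. By \eqref{light} with $s=L/20$, this is at most $5-L/50+Lh_i/50\le Lh_i/50$. As $\sum_{\text{light}}h_i\le\sum_{\text{heavy}}\delta_i$, this proves \eqref{Xi}.
\end{proof}

\subsection{Short cycles}
We use the following form of small subgraph conditioning \cite[Theorem 1]{J}. Let $Y\ge0$ have mean 1, and let $X_1,X_2,\dots$ be non-negative integer variables. Suppose that the $X_i$ converge jointly to independent Poisson variables with means $\Lambda_i$, and that under the measure with density $Y$ they do so with means $\Lambda_i(1+\eta_i)$. Suppose also that $\E Y^2\to\exp\set{\sum\Lambda_i\eta_i^2}<\infty$. Then w.h.p.\ either $Y>0$, or $X_i>0$ for some $i$ with $\eta_i=-1$.

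\medskip
\noindent{\em Proof of Theorem \ref{main}(ii):}
By passing to subsequences, we may assume that the number of wedges of each type $\tau$, divided by $N$, has a limit $a_\tau$. Let $\mathcal V$ be the space of functions in $L^2(\nu)$ with mean zero. Let $T_\tau$ be the operator on $\mathcal V$ given by conditional expectation across a wedge of type $\tau$, and let $\Theta$ be the operator that rotates words. On $\mathcal V\otimes\mathcal V$ put
$$\mathcal A=\sum_\tau a_\tau\,T_\tau\otimes T_\tau,\qquad\mathcal B=\sum_{r=1}^{k-1}\Theta^r\otimes\Theta^r.$$

By Lemma \ref{second}, only overlaps with $\|\pi-\nu\otimes\nu\|\le n^{-1/2}\log n$ matter in \eqref{Y2}. Let $\mathbf x$ be the component of $\sqrt N\,\pi/(\nu\otimes\nu)$ in $\mathcal V\otimes\mathcal V$. It is uncorrelated with the label counts of either labeling. By the local limit theorem and Stirling's formula, in this range $\mathsf P$, $\mathsf Q$ and $\mathsf U$ are asymptotically Gaussian in $\mathbf x$, with covariances $1+\mathcal A$, $1+\mathcal B$ and $1$. Atypical labelings are too rare to affect this. The laws $\mathsf P$ and $\mathsf U$ live on the same lattice, so $\mathsf P/\mathsf U$ is asymptotic to the ratio of the two densities. Hence, with $\mathbf x$ Gaussian of covariance $1+\mathcal B$,
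\begin{equation}\label{det2}
\E Y^2\to\det(1+\mathcal A)^{-1/2}\,\E\exp\set{\tfrac12\langle\mathbf x,(1-(1+\mathcal A)^{-1})\mathbf x\rangle}=\det(1-\mathcal{AB})^{-1/2}.
\end{equation}
The integral converges, and is the limit of our Riemann sums, because Lemma \ref{second} at $\|\mathbf x\|=\Theta(\log n)$ forces its quadratic form to be negative definite.

Now contract each group to a point. A cycle of length $\ell\ge1$ passes through wedges of types $\tau_1,\dots,\tau_\ell$ in distinct groups. These are joined by distinct edges, which it enters and leaves at slots whose positions differ by $r_1,\dots,r_\ell\in[k-1]$ modulo $k$. Classify cycles by these data, up to rotation and reversal, and let $X_i$ count those in class $i$.

The usual factorial moment computation for the configuration model applies, since $\sum D(\mathcal C)^{10}$ is at most linear in $n$. It shows that the $X_i$ are asymptotically independent and Poisson, each sequence $(\tau_l,r_l)_{l\le\ell}$ contributing $\frac1{2\ell}\prod_la_{\tau_l}$ to the mean $\Lambda_i$ of its class. Under the measure with density $Y$, we choose the conditioned $\xi$, then $\zeta$, and then a uniform bijection that preserves labels. The same computation applies, because $\xi$ is typical. Summing over the labels around the cycle multiplies the mean by the trace of a product of Markov operators on $L^2(\nu)$. This trace is $1+\eta_i$, where
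$$\eta_i=\operatorname{tr}_{\mathcal V}\brac{T_{\tau_1}\Theta^{r_1}\cdots T_{\tau_\ell}\Theta^{r_\ell}}.$$

It follows that $\sum_i\Lambda_i\eta_i^2=\sum_{\ell\ge1}\frac1{2\ell}\operatorname{tr}(\mathcal{AB})^\ell$. This series of non-negative terms converges. Indeed, $\E Y^2\ge\E[\E(Y\mid X_1,\dots,X_r)^2]$ and Fatou's lemma give $\lim\E Y^2\ge\exp\{\sum_{i\le r}\Lambda_i\eta_i^2\}$ for every $r$. By Abel's theorem its sum is $-\frac12\log\det(1-\mathcal{AB})$, in agreement with \eqref{det2}.

Finally, any two labels with the same first letter can occur on a wedge at one vertex, and any two labels at all can occur on a wedge at different vertices. So every cycle can be labeled consistently, and has $\eta_i>-1$, unless it is a single edge with a repeated vertex. Therefore w.h.p.\ either $H^*$ is not simple or $Y>0$. So w.h.p.\ $H$ has a proper coloring in which the core is frozen, and by Lemma \ref{core} the core has at least $(1-1/q)n$ vertices. \qed

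\end{document}
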